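\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\W}{\mathrm{W}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\LDF}{\mathrm{LDF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bidiagonal matrices and the simplex of dimension functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the dimension functions of a unital C$^*$-algebra form a Choquet simplex. This was shown for certain continuous fields by Antoine, Bosa, Perera and Petzka, and recently in general by Liu and Zhang and by Ma, using Sylvester rank functions. We show instead that one bidiagonal matrix solves any Riesz interpolation problem in the Cuntz semigroup up to a small error. A banded version of this matrix yields density of the lower semicontinuous dimension functions for a large class of continuous fields.
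\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\W(A)$ records how the positive matrices over a unital C$^*$-algebra $A$ compare in size. Its states are the dimension functions introduced in \cite{Cu}, and they form a compact convex set $\DF(A)$. Two conjectures about this set go back to Blackadar and Handelman \cite{BH}: that it is a simplex, and that the lower semicontinuous dimension functions are dense in it.

For a long time the first conjecture was approached by proving Riesz interpolation for the Grothendieck group $\mathrm{K}_0^*(A)$ of $\W(A)$. Perera did this for real rank zero and stable rank one \cite{Per}, and Brown, Perera and Toms for simple, exact, finite, $\mathcal Z$-stable algebras \cite{BPT}. Antoine, Bosa, Perera and Petzka treated four classes of continuous fields \cite[Theorem 4.1]{ABPP}, relying on computations of their Cuntz semigroups and stable ranks. Antoine, Perera, Robert and Thiel later covered all algebras of stable rank one \cite{APRT}.

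The general case was settled recently by Liu and Zhang \cite[Theorem A]{LZ} and by Ma \cite[Theorem 7.1]{Ma}. Both first prove that the Sylvester rank functions of an arbitrary ring form a simplex. Ma does so with additive functions on an abelian category, and Liu and Zhang with Birkhoff's theorem on valuations, applied to the modular lattices of positive primitive formulas. A further argument is then needed to return to $\DF(A)$. In \cite{LZ} it consists in showing, with a factorization lemma for Cuntz comparison, that $\DF(A)$ is a closed face of the larger simplex.

Our purpose is to prove the same theorem without leaving $\W(A)$. The key step is that interpolation always holds up to a factor close to one: if $x_1,x_2\leq y_1,y_2$ in $\W(A)$ and $N\geq1$, then some $z\in\W(A)$ satisfies
\[
N^2x_1,\ N^2x_2\ \leq\ z\ \leq\ (N+1)^2y_1,\ (N+1)^2y_2 .
\]
To find $z$, we represent multiples of $x_1$ and $x_2$ by two operators whose ranges are controlled by $y_1$ and whose supports are controlled by $y_2$. We place them on the two diagonals of an $(N+1)\times N$ bidiagonal matrix. The shape of this matrix gives the upper bounds, and rescaling its rows and columns gives the lower bounds. The factor disappears on passing to a strict order, so the criterion of Goodearl used in \cite{ABPP} applies.

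The two operators come from the factorization lemma of Liu and Zhang, which we reprove. The rest of their argument (rank functions, lattices of formulas, valuations and the face property) is replaced by the few lines of Proposition \ref{interp} and a standard deduction. The matrix is a block form of Kronecker's singular pencil \cite[Chapter XII]{Gan}, and the rescaling is the usual way of seeing that dimension functions are Sylvester rank functions (cf.\ \cite{HL}). What we believe to be new is their use for interpolation. We make no claim about exact interpolation in $\mathrm{K}_0^*(A)$, or about general rings.

The second conjecture fails in general \cite{Ma}. It holds for the algebras in \cite[Theorem 4.5]{ABPP} and, by work of De Silva \cite{dS}, whenever the radius of comparison is finite. Using a matrix with more diagonals, we prove it for continuous fields over finite dimensional spaces whose fibers have uniformly bounded radius of comparison. This recovers \cite[Theorem 4.5]{ABPP} as well.

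Section \ref{sec:fact} contains the factorization lemma, and Section \ref{sec:band} the two matrix constructions. In Section \ref{sec:df} we apply them to the two conjectures. The proof of the first consists of Lemma \ref{factor}, Proposition \ref{interp} and Theorem \ref{simplex}.

\section{Cuntz comparison and factorization}\label{sec:fact}

In this section we turn a Cuntz subequivalence into an exact equation, at the cost of one extra row. We begin with notation. All C$^*$-algebras named $A$ or $B$ are unital.

For $a,b\in M_\infty(A)_+$ we write $a\preceq b$ if $a$ is a limit of elements $r^*br$. Identifying $a$ and $b$ when $a\preceq b\preceq a$ gives the ordered semigroup $\W(A)$, whose addition is induced by direct sums. The class of $a$ is $\la a\ra$, and $a^{(N)}$ is the direct sum of $N$ copies of $a$. For a rectangular matrix $s$ over $A$ we put $\la s\ra=\la s^*s\ra=\la ss^*\ra$, which agrees with the previous meaning if $s$ is positive.

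We use four standard facts, in which $B=M_k(A)$ and $a,b\in B_+$.
\begin{enumerate}[\rm(a)]
\item $\la rst\ra\leq\la s\ra$ whenever the product is defined.
\item If $s_n\to s$ and $\la s_n\ra\leq x$ for all $n$, then $\la s\ra\leq x$.
\item Let $s$ be a $p\times q$ matrix over $B$. If its entries lie in $\overline{bB}$, then $\la s\ra\leq p\la b\ra$. If they lie in $\overline{Bb}$, then $\la s\ra\leq q\la b\ra$.
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+=r^*br$ for some $r\in B$. Hence the same conclusion holds for every $\epsilon>0$ if $a\preceq b$.
\end{enumerate}
The first two follow from the definition. They imply (c), since $s$ is then a limit of matrices $b^{(p)}r$ or $rb^{(q)}$, respectively. Fact (d) is \cite[Lemma 2.2]{KR}.

The next result is \cite[Proposition 3.2]{LZ}. Our proof has the same mechanism as the one given there, namely the unitary dilation of Halmos \cite{Hal}, but needs no polar decompositions.

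\begin{lemma}[Liu--Zhang]\label{factor}
Let $a\preceq b$ be positive elements of a C$^*$-algebra $B$, and let $N\geq1$. There is an $(N+1)\times N$ matrix $s$ with entries in $\overline{bB}$ such that $s^*s=a^{(N)}$.
\end{lemma}

\begin{proof}
Put $R=\overline{bB}$ and $D=\overline{bBb}+\mathbb C1$, so that $DR\subseteq R$. For $v\in B$, let $J(v)$ be the matrix $v^{(N)}$ with a zero row added at the bottom.

Let $e_n=g_n(a)$, where $g_n\colon[0,\infty)\to[0,1]$ is continuous, vanishes on $[0,\frac1{n+1}]$, and equals $1$ on $[\frac1n,\infty)$. Then $e_ne_m=e_m$ for $n>m$, and $e_na^{1/2}\to a^{1/2}$. For $0<\epsilon<\frac1{n+1}$ we can write $e_n=h(a)(a-\epsilon)_+h(a)$ with $h\geq0$ continuous. Taking $r$ as in (d) and $v_n=b^{1/2}rh(a)$, we get $v_n\in R$ with $v_n^*v_n=e_n$.

Fix $n$. The contraction $c=v_nv_{n+1}^*\in D$ has the unitary dilation
\[
U=\begin{pmatrix}c&-(1-cc^*)^{1/2}\\(1-c^*c)^{1/2}&c^*\end{pmatrix}\in M_2(D).
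\]
Suppose that $f\in B$ satisfies $e_nf=f$, and hence also $e_{n+1}f=f$. Then $cv_{n+1}f=v_nf$, and both $v_nf$ and $v_{n+1}f$ have absolute value $|f|$. It follows that $(1-c^*c)^{1/2}v_{n+1}f=0$, so
\[
U\begin{pmatrix}v_{n+1}f\\0\end{pmatrix}=\begin{pmatrix}v_nf\\0\end{pmatrix}.
\]
Let $U$ act on rows $p$ and $N+1$ of $J(v_{n+1}f)$, for $p=1,\dots,N$ in turn. Each step changes one diagonal entry to $v_nf$ and keeps the last row zero. The product of these steps is a unitary $W_n\in M_{N+1}(D)$ such that
\begin{equation}\label{move}
W_nJ(v_{n+1}f)=J(v_nf)\qquad\text{whenever }e_nf=f.
\end{equation}

Now set $s_n=W_1\cdots W_{n-1}J(v_na^{1/2})$. Its entries lie in $R$, and $s_n^*s_n=(ae_n)^{(N)}\to a^{(N)}$. For $n>m$, the matrix $W_1\cdots W_{n-1}J(v_ne_ma^{1/2})$ is independent of $n$ by \eqref{move}, and it is within $\|(1-e_m)a^{1/2}\|$ of $s_n$. Thus $(s_n)$ is a Cauchy sequence, and we take $s$ to be its limit.
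\end{proof}

\section{Banded matrices and Riesz interpolation}\label{sec:band}

We now come to the main construction.

\begin{proposition}\label{interp}
Let $x_i\leq y_j$ in $\W(A)$ for $i,j=1,2$, and let $N\geq1$. Then there is $z\in\W(A)$ such that
\[
N^2x_i\leq z\leq(N+1)^2y_j\qquad(i,j=1,2).
\]
\end{proposition}

\begin{proof}
Write $x_i=\la a_i\ra$ and $y_j=\la b_j\ra$, with all four elements in $B=M_k(A)$. Lemma \ref{factor} gives $(N+1)\times N$ matrices $s_{ij}$ over $\overline{b_jB}$ with $s_{ij}^*s_{ij}=a_i^{(N)}$. Put $t_i=s_{i1}s_{i2}^*\in M_{N+1}(B)$. The entries of $t_i$ lie in $\overline{b_1B}\cap\overline{Bb_2}$. Since $t_i^*t_i=(s_{i2}s_{i2}^*)^2$, we have $\la t_i\ra=Nx_i$.

For $\lambda,\mu\geq0$, consider the matrix with $N+1$ block rows and $N$ block columns
\[
L(\lambda,\mu)=\begin{pmatrix}
\lambda t_1&&\\
\mu t_2&\ddots&\\
&\ddots&\lambda t_1\\
&&\mu t_2
\end{pmatrix},
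\]
and let $z=\la L(1,1)\ra$. By (c), $z\leq(N+1)^2y_1$ and $z\leq N(N+1)y_2$.

If $\lambda,\mu>0$ and $\rho=\mu/\lambda$, then
\[
L(\lambda,\mu)=\lambda\,\mathrm{diag}(\rho,\dots,\rho^{N+1})\,L(1,1)\,\mathrm{diag}(\rho^{-1},\dots,\rho^{-N}),
\]
so $\la L(\lambda,\mu)\ra\leq z$ by (a). By (b) this persists for $L(1,0)$ and $L(0,1)$, whose classes are $N\la t_1\ra=N^2x_1$ and $N\la t_2\ra=N^2x_2$.
\end{proof}

The remainder of this section is needed only for the second conjecture. Let $X$ be a compact metric space. A \emph{$\mathrm C(X)$-algebra} is a C$^*$-algebra $A$ with a unital $^*$-homomorphism from $\mathrm C(X)$ to its center; unital continuous fields are examples. For closed $Y\subseteq X$ we write $A(Y)=A/\mathrm C_0(X\setminus Y)A$. The \emph{fiber} at $t$ is $A_t=A(\{t\})$, and $a(t)$ is the image of $a$ in it. The function $t\mapsto\|a(t)\|$ is upper semicontinuous, and its maximum on $Y$ is the norm of $a$ in $A(Y)$.

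We recall two further facts. If $\dim X\leq m$, every open cover of $X$ has a finite open refinement $\mathcal U_0\cup\dots\cup\mathcal U_m$ in which each family $\mathcal U_i$ consists of disjoint sets \cite[Lemma 3.2]{BK}. Secondly, a closed left ideal is the intersection of the left kernels of the pure states that vanish on it \cite[Theorem 2.9.5]{Dix}. Hence $g\in\overline{Bh}$ provided that $\ker\pi(h)\subseteq\ker\pi(g)$ for every irreducible representation $\pi$ of $B$.

For $N=1$, the following is a familiar coloring estimate (cf.\ \cite[Section 3]{SV}).

\begin{proposition}\label{patch}
Let $A$ be a $\mathrm C(X)$-algebra, where $\dim X\leq m$. If $x,y\in\W(A)$ and their images satisfy $x\leq y$ in every $\W(A_t)$, then $Nx\leq(N+m)y$ for all $N\geq1$.
\end{proposition}

\begin{proof}
Write $x=\la a\ra$ and $y=\la b\ra$ with $a,b\in B=M_k(A)$. Fix $\epsilon>0$ and let $f=(a-\epsilon)_+$. Each point of $X$ has a closed neighborhood $Y$ such that $\|a-r^*br\|<\epsilon$ in $B(Y)$ for some $r\in B$. Applying (d) in $B(Y)$ and lifting, we may change $r$ so that $r^*br=f$ in $B(Y)$.

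Refine the interiors of these neighborhoods to a cover $\mathcal U_0\cup\dots\cup\mathcal U_m$ as above. Choose a subordinate partition of unity $(\varphi_U)$, and elements $r_U\in B$ with $r_U^*br_U=f$ over $U$. For $0\leq i\leq m$, put
\[
s_i=\sum_{U\in\mathcal U_i}\varphi_U^{1/2}b^{1/2}r_U,\qquad \varphi_i=\sum_{U\in\mathcal U_i}\varphi_U.
\]
Then $s_i\in\overline{bB}$, $s_i^*s_i=\varphi_if$ and $\sum_i\varphi_i=1$. Let $L$ be the $(N+m)\times N$ matrix with $s_i$ in positions $(q+i,q)$, for $1\leq q\leq N$, and zeros elsewhere. By (c), $\la L\ra\leq(N+m)y$.

Let $\pi$ be an irreducible representation of $B$. The $\pi(\varphi_j)$ are scalars with sum $1$; let $i$ be the least index with $\pi(\varphi_i)\neq0$. Then $\pi(s_j)=0$ for $j<i$, every $\pi(s_j)$ vanishes on $\ker\pi(f)$, and $\ker\pi(s_i)=\ker\pi(f)$. If $\pi(L)$ annihilates $(\xi_1,\dots,\xi_N)$, rows $i+1,\dots,i+N$ therefore show, one after another, that $\xi_1,\dots,\xi_N\in\ker\pi(f)$.

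Every irreducible representation of $M_N(B)$ is the amplification of such a $\pi$, so $f^{(N)}\in\overline{M_N(B)L^*L}$. Hence $N\la f\ra\leq\la L\ra\leq(N+m)y$ by (a) and (b). Finally, let $\epsilon\to0$ and use (b) again.
\end{proof}

\section{The conjectures of Blackadar and Handelman}\label{sec:df}

A \emph{dimension function} on $A$ is an additive, order-preserving map $d\colon\W(A)\to[0,\infty)$ with $d(\la1\ra)=1$. The set $\DF(A)$ of these maps is convex, and compact for pointwise convergence. Each $x\in\W(A)$ defines a continuous function $\hat x(d)=d(x)$ on it. As usual, the empty set is counted as a simplex.

An \emph{interpolation group} is a partially ordered abelian group in which, whenever $f_1,f_2\leq g_1,g_2$, there is $h$ with $f_1,f_2\leq h\leq g_1,g_2$. We need two classical results, both of which belong to the general theory of ordered groups and semigroups.
\begin{enumerate}[\rm(I)]
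\item The state space of an interpolation group with order unit is a Choquet simplex \cite[Theorem 10.17]{Goo}.
\item If $x,y\in\W(A)$ and $d(x)<d(y)$ for all $d\in\DF(A)$, then $nx+w+\la1\ra\leq ny+w$ for some $n\geq1$ and $w\in\W(A)$ \cite[Lemma 2.8]{BR}.
\end{enumerate}
The inequality in (II) remains true if $n$ and $w$ are multiplied by the same positive integer, or if an element is added to $w$. So one choice of $n$ and $w$ serves finitely many pairs $x,y$.

\begin{theorem}\label{simplex}
For every unital C$^*$-algebra $A$, the set $\DF(A)$ is a Choquet simplex.
\end{theorem}

\begin{proof}
Assume that $\DF(A)\neq\emptyset$. Let $G$ be the rational span of the functions $\hat x$, with positive cone consisting of $0$ and the strictly positive functions. The constant function $1$ is an order unit, and evaluation at a point of $\DF(A)$ is a state. Conversely, if $\sigma$ is a state on $G$, then $x\mapsto\sigma(\hat x)$ is a dimension function, because $x\leq y$ implies $\hat x<\hat y+\frac1n$ for all $n$. This identifies $\DF(A)$ with the state space of $G$, affinely and homeomorphically. By (I), it suffices to prove that $G$ has interpolation.

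Let $f_1,f_2\leq g_1,g_2$ in $G$. If some $f_i$ equals some $g_j$, this element interpolates. Otherwise $f_i<g_j$ at every point, for all $i,j$. The maps $f\mapsto nf+\hat w$, with $n\geq1$ and $w\in\W(A)$, are automorphisms of the ordered set $G$. After applying one of them, we may assume that $f_i=\hat x_i$ and $g_j=\hat y_j$ with $x_i,y_j\in\W(A)$. After applying another, supplied by (II), we may assume that $x_i+\la1\ra\leq y_j$ for all $i,j$.

Given $N$, Proposition \ref{interp} yields $z$ with $N^2(x_i+\la1\ra)\leq z\leq(N+1)^2y_j$. The function $h=(N+1)^{-2}\hat z-\frac12$ belongs to $G$, and pointwise
\[
\Big(\frac N{N+1}\Big)^2(f_i+1)-\frac12\ \leq\ h\ \leq\ g_j-\frac12 .
\]
As the $f_i$ are bounded, for large $N$ we obtain $f_i<h<g_j$ for all $i,j$.
\end{proof}

Since only a unit is assumed, Theorem \ref{simplex} contains all four cases of \cite[Theorem 4.1]{ABPP}. These concern certain continuous fields over spaces of dimension at most one, and certain algebras $\mathrm C(X,B)$ in which $X$ is arc-like, or $B$ is AF, or $B$ is simple and ASH with slow dimension growth.

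We turn to the second conjecture. Let $\LDF(A)$ be the convex set of those $d\in\DF(A)$ for which $a\mapsto d(\la a\ra)$ is lower semicontinuous. For an integer $r\geq0$, consider the following condition on $A$:
\begin{itemize}
\item[$(\mathrm C_r)$] if $x,y\in\W(A)$ and $d(x)\leq d(y)$ for all $d\in\LDF(A)$, then $x\leq y+r\la1\ra$.
\end{itemize}
It is immediate from the definitions that $(\mathrm C_r)$ holds if the radius of comparison of $A$ is less than $r$, and that a simple algebra with strict comparison satisfies $(\mathrm C_1)$. When $X$ is a point, the theorem below and its scaling argument are essentially De Silva's \cite[Theorem 3.3]{dS}.

\begin{theorem}\label{dense}
Let $X$ be a compact metric space of finite dimension $m$, and let $A$ be a unital $\mathrm C(X)$-algebra whose fibers all satisfy $(\mathrm C_r)$ for the same $r$. Then $\LDF(A)$ is dense in $\DF(A)$.
\end{theorem}

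\begin{proof}
Suppose that $d_0\in\DF(A)$ lies outside the closure of $\LDF(A)$. By the Hahn--Banach theorem, some real linear combination of the functions $\hat x$ (which include the constant $1$) is strictly positive at $d_0$ and strictly negative on this compact set. Perturb the coefficients to rational ones and clear denominators. This gives $x,y\in\W(A)$ with $d_0(x)>d_0(y)$ and $d(x)\leq d(y)$ for all $d\in\LDF(A)$.

Elements of $\LDF(A_t)$ pull back to elements of $\LDF(A)$. So $nx\leq ny+r\la1\ra$ in every fiber, for every $n$. Proposition \ref{patch}, with $N=n$, gives
\[
n^2x\leq(n+m)(ny+r\la1\ra)\quad\text{in }\W(A).
\]
Applying $d_0$, dividing by $n^2$ and letting $n\to\infty$, we get $d_0(x)\leq d_0(y)$, a contradiction.
\end{proof}

\begin{corollary}\label{cases}
Let $X$ be a compact metric space of finite dimension, and let $B$ be a unital C$^*$-algebra of one of the following kinds:
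\begin{enumerate}[\rm(i)]
\item simple with strict comparison;
\item AF;
\item simple, non-type I and ASH, with slow dimension growth.
\end{enumerate}
Then $\LDF(\mathrm C(X,B))$ is dense in $\DF(\mathrm C(X,B))$.
\end{corollary}

\begin{proof}
Unital AF-algebras have radius of comparison zero \cite[Propositions 3.2.3 and 3.2.4]{BRTTW}, and the algebras in (iii) have strict comparison \cite{Toms}. So $B$ satisfies $(\mathrm C_1)$ in each case, and Theorem \ref{dense} applies.
\end{proof}

The first two cases of \cite[Theorem 4.5]{ABPP} fall under (i), and the other two under (ii) and (iii). The assumptions made there on exactness, stable rank, $\mathrm K_1$, the trace simplex and the shape of $X$ are not needed.

\end{document}
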